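\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\Large\bf The Pebble Game Is Space-Optimal for Classical and Quantum
Black-Box Reversible Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em
Li, Tromp and Vit\'anyi showed that $n$ pebbles carry the reversible pebble
game to node $2^n-1$ and no further, and conjectured that this limit binds every
efficient reversible simulation. We prove that it binds every simulation,
classical or quantum, that uses the simulated machine as a black box.
Iterating a random map on $S$ bits $T$ times, with $q$ queries and no erasure,
requires $\lceil\log(T+1)\rceil\,(S-O(\log(q+T)))$ qubits, while Bennett's
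simulation uses $\lceil\log(T+1)\rceil\,S+1$ bits. The previous black-box
bound, by Frank and Ammer, holds for classical deterministic machines and only
up to a constant factor. We also determine the trade-off between space and
irreversibility: an efficient black-box simulation of $T\ge 2^n$ iterations in
$n$ registers must erase $\Omega(ST/2^n)$ bits. This matches the known upper
bound, and the erasing cannot be confined to fewer than
$\lfloor T/2^n\rfloor$ instants.
}
\end{abstract}

\section{Introduction}

By Landauer's principle \cite{La61}, a computer gives off a certain minimum
of heat for each bit that it forgets. Bennett \cite{Be73} showed that a
computer need not forget anything. His observation has since become a working
tool in quantum computing, where a classical subroutine that discards
information destroys the superposition on which it runs.

The price of not forgetting is memory. The most frugal general method known
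that runs in polynomial time \cite{Be89} keeps logarithmically many checkpoints
of the simulated computation, and creates and cancels them by the rules of a
pebble game. Li and Vit\'anyi \cite{LV96} and Li, Tromp and Vit\'anyi
\cite{LTV97} proved that no strategy in this game needs fewer checkpoints.

A simulator, however, is not obliged to play the game. It may store parts of
checkpoints, or the sum of two of them. A quantum simulator may also hide
checkpoints in phases, or follow many strategies at once and let them
interfere. We show that, for an efficient black-box simulator, all this does
not save even one checkpoint.

\section{Reversible Query Machines}\label{sec.model}

Cut an irreversible computation with $S$-bit instantaneous descriptions into
$T$ segments. Running one segment is a map $F:\{0,1\}^S\to\{0,1\}^S$. The
computation starts in $x_0=0^S$, and the task is to find $x_T=F^T(x_0)$. Thus
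$T$ is the length of the pebble game, called $T_G$ in \cite{LTV97}. Logarithms
are binary.

The memory of the simulator consists of $M\ge 2S+1$ qubits. Among them are a
flag and two registers of $S$ qubits each. The {\em address} of a basis state
is the content of the first register if the flag is $1$, and is $0^S$ if the
flag is $0$. So the input can be consulted without being stored, as the pebble
game also assumes. Let $\Pi(y)$ project on the basis states with address $y$,
and let $X(y)$ add $y$ bitwise modulo $2$ to the second register. A {\em query}
is the unitary operator
\[
O_F=\sum_y \Pi(y)\,X(F(y)).
\]

Between queries we allow any {\em channel} on the memory, that is, any map
$\Phi(\sigma)=\sum_\kappa V_\kappa\sigma V_\kappa^\dagger$ with
$\sum_\kappa V_\kappa^\dagger V_\kappa=I$. Its {\em erasure cost} is
\[
e(\Phi)=\log\|\Phi(I)\|\ \ge 0,
\]
where $\|\cdot\|$ is the operator norm. This quantity comes from the study of
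the minimal work cost of a process \cite{FDOR15}. Resetting $j$ qubits to zero
costs $j$, and a composition costs at most the sum of the costs of its parts.
Reversible classical steps and unitary operations are free. So are random
choices among them, and projective measurements whose outcome is either
ignored or added modulo $2$ into other qubits of the memory.

\begin{definition}
A {\em simulator} with $q$ queries consists of an initial density matrix $\rho$
on $M$ qubits and channels $\Phi_1,\ldots,\Phi_q$, none of which depends on
$F$. It applies $O_F,\Phi_1,O_F,\Phi_2,\ldots,O_F,\Phi_q$ in this order, and then
measures and outputs the address. It {\em erases} $E=\sum_t e(\Phi_t)$ bits. Its
{\em success probability} is the probability that it outputs $F^T(x_0)$ when $F$
is uniformly random.
\end{definition}

This is a circuit model, in which erasures have fixed places and $M$ counts
classical as well as quantum storage. The channels may be arbitrarily hard to
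compute, and garbage may be left behind at the end. A lower bound for random
$F$ applies in particular to simulators that work for every $F$.

\section{Related Work}

Li, Tromp and Vit\'anyi \cite{LTV97} characterized the reachable positions of
the reversible pebble game and deduced the limit $2^n-1$. They also gave
strategies that trade pebbles for erasures, without a matching lower bound on
the number of erasures. Running times in the game have been analyzed in
\cite{Kn95,Kr04,Yo26}. Lange, McKenzie and Tapp \cite{LMT00} left the game and
obtained linear space at the cost of exponential time; intermediate trade-offs
appear in \cite{BTV01}. For this reason the conjecture in \cite{LTV97}, that the
pebbling limit applies to reversible simulations in general, is restricted to
polynomial time.

The closest earlier result is due to Frank and Ammer \cite{FA01}. They
construct an oracle relative to which a classical deterministic reversible
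machine with linear slowdown cannot work in space $o(S\log T)$, in our notation.
They read a pebble game off the sequence of queries, by looking at the previous
and the next query that involve each checkpoint. They then compress the oracle
by running the machine forward or backward, whichever direction accounts for
more pebbles. We use both ideas. The choice of a direction loses a factor of two,
and the method needs a definite sequence of queries, which a quantum computation
does not have.

Pebbling is widely used to design quantum circuits. Blocki, Holman and Lee
\cite{BHL22} point out that no reduction was available to turn reversible
pebbling bounds into lower bounds in the quantum random oracle model. Ding and
Zhandry \cite{DZ26} use the iterated random function as an example in which the
size of a compressed oracle says nothing about the memory of the algorithm.
Trade-offs such as those of \cite{KSW07,HHL26} hold also for algorithms that erase
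freely, and such algorithms solve our problem in two registers. Zhandry
\cite{Zh24} proves a lower bound specific to unitary computation, but for
simulating a quantum process whose intermediate states cannot be copied. The
spooky pebble game \cite{KSS25} saves qubits by moving information to classical
storage, which we count. We know of no earlier lower bound growing with $T$ for
general erasure-free quantum simulation of a classical computation.

Our proof uses three further ideas from the literature. Replacing an unknown
state by the identity, at the price of a factor $2^M$, is familiar from
\cite{Aa05,KSW07}. Turning reversible pebbling into algebraic identities is in the
spirit of \cite{Po10,RMNR20}. The hybrid argument in
Section~\ref{sec.erasure} is that of \cite{BBBV97}.

\section{Outline of Current Work}

Our main result, Theorem~\ref{thm.space}, is that a simulator with success
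probability at least $1/2$ satisfies
\[
M+E>\lceil\log(T+1)\rceil\,(S-20\log Q),\qquad Q=2\max\{q,T\}+4 .
\]
The first factor is exactly the number of pebbles needed to reach node $T$.
If $S$ is large compared with $n\log Q$, then $n$ registers suffice for
$2^n-1$ segments, while $n+\frac12$ registers do not suffice for $2^n$.

We first write the run of a simulator as a sum over {\em traces}, which
say which checkpoint is used by each query. We then show that, if one reads such
a sequence outward from a suitable point, changing direction as needed, one meets
$\lceil\log(T+1)\rceil$ checkpoints in use before seeing them computed. Allowing
changes of direction is what removes the factor of two.

Each checkpoint met in this way costs a factor of about $2^{-S/2}$ in amplitude,
and the memory can make up for only $2^{M/2}$. But there are exponentially many
traces, and they interfere. To deal with this we construct an invariant of
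generalized pebble configurations, and use it to regroup the sum into few terms,
each of which is small. Finally we derive the lower bound on erasures.

\section{Reversible Simulation}\label{sec.traces}

The pebble game is played on nodes $1,\ldots,T$, with a permanent pebble on an
additional node $0$. A move puts a pebble on node $i+1$ or takes it off, and is
legal when node $i$ carries a pebble. Taking off a pebble without this support
is an erasure. Let a pebble on node $i$ be a register holding $x_i=F^i(x_0)$, and
a free pebble a register holding zeros. Then a move is one query, after
permuting the registers and switching the flag if necessary, and an erasure
costs $S$. The known strategies therefore give the following simulators.

\begin{lemma}[\cite{Be89,LTV97}]\label{lem.upper}
Let $n\ge2$. There are classical simulators with $M=nS+1$, correct for all $F$,
which have
\begin{enumerate}
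\item[(i)] $E=0$ and $q<3^n$, if $T\le 2^n-1$;
\item[(ii)] $E\le 4ST/2^n$ and $q\le 3^{n-2}\lceil T/2^{n-2}\rceil$, for any $T$.
\end{enumerate}
\end{lemma}

Part (i) is Bennett's strategy. Part (ii) is Lemma~1 of \cite{LTV97}, by which
$n$ pebbles and $m-1$ erasures reach node $m2^{n-2}$.

For the lower bound we hide a chain in a known function. The following setting
is in force up to and including Lemma~\ref{lem.core}. Fix a function
$G:\{0,1\}^S\to\{0,1\}^S$, a string $x_0$ (which here need not be $0^S$), and
disjoint sets $\Omega_1,\ldots,\Omega_\ell$ of $N$ strings each, none containing
$x_0$. Choose $x_i\in\Omega_i$ uniformly and independently. Let
$F_x(x_i)=x_{i+1}$ for $0\le i<\ell$, and let $F_x$ agree with $G$ elsewhere. We
want to bound the probability that a simulator querying $F_x$ outputs $x_\ell$.

Put $Y_i=X(x_i)-O_G$ for $1\le i\le\ell$, and $Y_{\ell+1}=I$. Then
$\|Y_i\|\le2$, and $Y_i$ depends on no random variable other than $x_i$. Put
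\[
D_*=O_G,\qquad D_i=\Pi(x_i)\,Y_{i+1}\,\Pi(x_i)\quad(0\le i\le\ell).
\]
If $*\in A\subseteq\{*,0,\ldots,\ell-1\}$, then $D_A=\sum_{a\in A}D_a$ is unitary.
Indeed, it is the query operator of the function that agrees with $F_x$ at the
points $x_i$ with $i\in A$, and with $G$ elsewhere. For the full set $A$ it is
$O_{F_x}$. Also $D_\ell=\Pi(x_\ell)$ is the test for success.

Let $h=q+1$. A {\em trace} is a word
$w\in\{*,0,\ldots,\ell-1\}^{q}\times\{\ell\}$, with {\em positions}
$1,\ldots,h$. Write $V_{t,\kappa_t}$ for the operators of $\Phi_t$, and put
\[
K_{w,\kappa}=D_{w_h}V_{q,\kappa_q}D_{w_q}\cdots V_{1,\kappa_1}D_{w_1}.
\]
For a real function $f$ on traces define
\[
\mu(f)=\Big(\Ex_x\sum_\kappa
\Big\|\sum_w f(w)K_{w,\kappa}\,\rho^{1/2}\Big\|_2^2\Big)^{1/2},
\]
where $\|K\|_2^2=\tr K^\dagger K$. Then $\mu$ is a seminorm, and $\mu(1)^2$ is the
probability of output $x_\ell$. For a set of traces, $\mu$ means the value of
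$\mu$ at its indicator function.

\section{Reachable Configurations}\label{sec.config}

This section is purely combinatorial. The {\em nodes} are $1,\ldots,\ell$, and the
{\em letters} are $*,0,\ldots,\ell$. The letters $i-1$ and $i$ are said to
{\em involve} node $i$. To {\em spell} a word, replace each $*$ by three blanks and
each letter $i$ by the three symbols
\[
u_i\;p_{i+1}\;u_i ,
\]
which stand for the three factors of $D_i$. We read $u_i$ as a {\em use} of node
$i$ and $p_i$ as a {\em production} of node $i$. Position $t$ of the word becomes
{\em slots} $3t-2,3t-1,3t$ of its spelling. Note that every neighbor of a symbol
$p_{i+1}$ is a $u_i$.

An {\em exploration} of an interval of slots is an ordering of these slots in
which every initial segment is an interval. Thus it starts anywhere, and extends
the part already seen by one slot at a time, to the left or to the right. It
{\em guesses} node $i$ if it meets a $u_i$ before it has met any $p_i$. The next
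lemma adapts the usual halving argument for the pebble game (compare
\cite{LV96,CDG01}) to arbitrary words.

\begin{lemma}\label{lem.word}
Let $z$ be a contiguous part of a spelled word. Let $J$ be an interval of
$2^{k-1}$ nodes such that $u_i$ occurs in $z$ for every $i\in J$. Then some
exploration of $z$ starts at a use of a node of $J$ and guesses at least $k$ nodes
of $J$.
\end{lemma}

\begin{proof}
The condition on the start can always be met afterwards. Take the initial segment
that ends at the first use of a node of $J$, and reorder it as an exploration
starting from that use. That node is now guessed. All other uses of nodes of $J$
are preceded by the same slots as before, so no guess in $J$ is lost.

We use induction on $k$. For $k=1$, start at a use of the one node of $J$. For
$k>1$, let $L$ and $R$ be the lower and upper halves of $J$, and let $m=\max L$. By
induction, some exploration $\gamma$ of $z$ starts at a use of a node of $R$ and
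guesses $k-1$ nodes of $R$. Let $W$ be the longest initial segment of $\gamma$ that
contains no $p_{m+1}$. It has two properties.
\begin{enumerate}
\item[(a)] $W$ contains $u_m$. For either $W$ is all of $z$, or a slot of $W$ is a
neighbor of a $p_{m+1}$.
\item[(b)] If $W$ contains $p_{i+1}$, then it contains $u_i$. For $W$ is an
interval that also contains the starting slot, and hence it contains a neighbor of
that $p_{i+1}$.
\end{enumerate}

Suppose that $u_j$ is absent from $W$ for some $j\in L$, and take the largest such
$j$. By (a), $j<m$, so $W$ contains $u_{j+1}$. By (b) it does not contain $p_{j+1}$.
Hence $\gamma$ also guesses $j+1\in L$, which makes $k$ nodes.

Otherwise $W$ contains $u_j$ for all $j\in L$. By induction, some exploration of $W$
guesses $k-1$ nodes of $L$. Let $i$ be the least node of $R$ that is used in $W$.
Then $p_i$ is absent from $W$, by the choice of $W$ if $i=m+1$ and by (b) if
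$i>m+1$. So this exploration guesses $i$ too. Extend it to $z$ in any way.
\end{proof}

In place of a pebble we take a gap between consecutive occurrences of a node,
with a use on at least one side. Formally, a {\em record} of node $i$ is a tuple
$(i,s,\alpha,s',\beta)$, where $0\le s<s'\le h+1$, where
$\alpha,\beta\in\{i-1,i\}$, and where at least one of $\alpha,\beta$ equals $i$. The
positions $0$ and $h+1$ are fictitious, and we require $\alpha=i-1$ if $s=0$, and
$\beta=i-1$ if $s'=h+1$. A trace $w$ {\em has} this record if $w_s=\alpha$ (unless
$s=0$), $w_{s'}=\beta$ (unless $s'=h+1$), and no letter strictly between positions
$s$ and $s'$ involves $i$.

The {\em left end} of the record is slot $3s$ if $\alpha=i$, and slot $3s-1$
otherwise. Its {\em right end} is slot $3s'-2$ if $\beta=i$, and slot $3s'-1$
otherwise. An end whose letter is $i$ is a {\em use end}. Fictitious ends lie outside
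$[1,3h]$. In the spelling of a trace that has the record, a use end carries $u_i$,
any other real end carries $p_i$, and neither symbol occurs between the ends.

For $0\le t\le h$, {\em cut} $t$ is the boundary between positions $t$ and $t+1$. The
record {\em spans} cut $t$ if $s\le t<s'$. A {\em configuration} is a pair $(t,C)$,
where $C$ is a set of records that span cut $t$, at most one for each node. We write
$C_t(w)$ for the set of records of the trace $w$ that span cut $t$.

An exploration of $[1,3h]$ is {\em from cut} $t$ if it starts at slot $3t$ or $3t+1$.
It {\em catches} a record spanning that cut if the first end of the record that it
meets is a use end. Until then it has met only slots strictly between the two ends.
Fix $k\ge1$. Call $(t,C)$ {\em heavy} if some exploration from cut $t$ catches at
least $k$ records of $C$, and {\em light} otherwise. Two facts are immediate.
\begin{enumerate}
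\item[(H1)] Adding records to a heavy configuration leaves it heavy.
\item[(H2)] For every $(t,C)$, some exploration from cut $t$ catches at least $|C|/2$
records. Indeed, going all the way right first catches every record whose right end
is a use end, and going left first does the same for left ends.
\end{enumerate}

The moves of our game are the edges of an undirected graph. Let $1\le t\le h$, and let
$a$ be a letter, with $a=\ell$ if and only if $t=h$. We join $(t-1,C)$ and $(t,C')$ by
an edge with {\em position} $t$ and {\em label} $a$ when the following rules hold.
\begin{enumerate}
\item[(R1)] A node not involved by $a$ has the same record in $C$ and in $C'$, or has
none in either.
\item[(R2)] If $a$ involves $i$, then any record of $i$ in $C$ has $(s',\beta)=(t,a)$,
and any record of $i$ in $C'$ has $(s,\alpha)=(t,a)$.
\item[(R3)] If $a$ is a node, then both $C$ and $C'$ contain a record of $a$.
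\end{enumerate}
For every trace $w$, the configurations $(t-1,C_{t-1}(w))$ and $(t,C_t(w))$ are joined
by an edge with label $w_t$. A general path need not come from a trace, since it may
run back and forth in time. The next theorem says that this freedom does not help.

\begin{theorem}\label{thm.path}
If $\ell\ge2^{k-1}$, then every path from $(0,\emptyset)$ to a configuration at cut $h$
contains a heavy configuration.
\end{theorem}

\begin{proof}
Let $z$ be the spelling of the sequence of labels along the path. The label $\ell$
occurs, because the path crosses position $h$. Suppose that a label $i\ge1$ occurs. By
(R3) some vertex has a record of $i$. Consider the edge that leads to the first such
vertex. Its label involves $i$ by (R1) and differs from $i$ by (R3), so it is $i-1$.
Hence all of $u_1,\ldots,u_\ell$ occur in $z$.

By Lemma~\ref{lem.word}, some exploration $\gamma$ of $z$ starts at a use and guesses
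$k$ nodes. Its starting slot is the first or the last of the three slots of an edge. Let
$v=(t,C)$ be the vertex of the path on that side of the edge. We show that $v$ is heavy.

Fold $z$ onto $[1,3h]$ by the following map $\pi$. The three slots of an edge with
position $\tau$ go to $3\tau-2,3\tau-1,3\tau$ if the path crosses the edge forward in
time, and to the same slots in reverse order otherwise. The map is onto, it sends
neighboring slots to equal or neighboring slots, and it sends the start of $\gamma$ to
$3t$ or $3t+1$. So the image of $\gamma$, with repetitions deleted, is an exploration
$\gamma'$ from cut $t$.

Let $i$ be guessed by $\gamma$. Let $Z$ be the maximal subpath through $v$, possibly a
single vertex, in which no label involves $i$. The first symbol $u_i$ or $p_i$ that
$\gamma$ meets belongs to one of the at most two edges of the path that adjoin $Z$. This
symbol is $u_i$, so that edge has label $i$. By (R3) and (R1), all vertices of $Z$ contain
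one and the same record $r=(i,s,\alpha,s',\beta)$. In particular $r\in C$.

Since $r$ spans the cut of every vertex of $Z$, the edges of $Z$ have positions strictly
between $s$ and $s'$. By (R2), an edge adjoining $Z$ either leads from cut $s$ to cut
$s-1$ with label $\alpha$, or from cut $s'-1$ to cut $s'$ with label $\beta$. Now walk
along $z$ from $v$ in either direction. The first symbol $u_i$ or $p_i$ encountered is
mapped by $\pi$ to an end of $r$, and to a use end if the symbol is $u_i$. All slots
passed before it are mapped strictly between the ends of $r$. Therefore $\gamma'$ catches
$r$. This holds for $k$ distinct nodes $i$.
\end{proof}

\begin{corollary}\label{cor.invariant}
If $\ell\ge2^{k-1}$, there is a function $\varphi$ from configurations to $\{0,1\}$ such
that $\varphi(0,\emptyset)=1$, $\varphi$ vanishes at cut $h$, and $\varphi$ has equal
values at any two light configurations that are joined by an edge.
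\end{corollary}

\begin{proof}
Let $\varphi$ indicate the connected component of $(0,\emptyset)$ in the subgraph of light
configurations.
\end{proof}

\section{Space Required by Reversible Simulation}\label{sec.space}

We return to amplitudes. A {\em box} is a nonempty set of traces of the form
$A_1\times\cdots\times A_h$, in which each $A_t$ either contains $*$ or consists of a single
number. In the second case position $t$ is {\em forced}. The traces that have a given
record form a box, if there are any, and a nonempty intersection of boxes is a box. The
point of boxes is that the sum over a box factors, so it can be estimated without counting
its traces.

\begin{lemma}\label{lem.box}
Let $\mathcal A$ be a box with at most $b$ forced positions among the first $q$. Let $(t,C)$
be a configuration such that every trace in $\mathcal A$ has all records of $C$. If some
exploration from cut $t$ catches $g$ records of $C$, then
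\[
\mu(\mathcal A)\le 2^b\,2^{(M+E)/2}\,N^{-g/2}.
\]
If $t=0$, the factor $2^{(M+E)/2}$ may be omitted.
\end{lemma}

\begin{proof}
Attach an operator to each slot. The slots of a forced position with letter $i$ get
$\Pi(x_i),Y_{i+1},\Pi(x_i)$. The slots of any other position $\tau$ get $I,D_{A_\tau},I$.
Then $\sum_{w\in\mathcal A}K_{w,\kappa}$ is the product of these operators, later slots
standing to the left, with $V_{\tau,\kappa_\tau}$ inserted between slots $3\tau$ and
$3\tau+1$.

For an interval $W$ of slots, let $K_W$ be the part of this product that extends from the
first to the last slot of $W$. Put
\[
\nu(W)=\Ex_x\sum\|K_W\|_2^2,
\]
where the sum is over the indices $\kappa_\tau$ that occur in $K_W$. With $K_\emptyset=I$ we
have $\nu(\emptyset)=2^M$. Since $\rho\le I$, we have $\mu(\mathcal A)^2\le\nu([1,3h])$. We
follow $\nu$ as $W$ grows along the exploration.

A step may first cross a channel $\Phi_\tau$. For any operator $K$,
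\[
\sum_{\kappa_\tau}\|V_{\tau,\kappa_\tau}K\|_2^2=\|K\|_2^2,\qquad
\sum_{\kappa_\tau}\|KV_{\tau,\kappa_\tau}\|_2^2
=\tr\big(K\Phi_\tau(I)K^\dagger\big)\le2^{e(\Phi_\tau)}\|K\|_2^2 .
\]
Each channel is crossed once, so the channels together multiply $\nu$ by at most $2^E$.

The step then multiplies by the operator of the new slot. At most $b$ of these operators have
norm greater than $1$, and those have norm at most $2$. Together they multiply $\nu$ by at most
$4^b$.

Finally, suppose that the new slot is the use end at which a record of node $i$ is caught. Since
every trace in $\mathcal A$ has this record, the real positions of its ends are forced, and
$A_\tau$ contains neither $i-1$ nor $i$ for the positions $\tau$ between them. So the new
operator is $\Pi(x_i)$, and no operator strictly between the two ends depends on $x_i$. The
product $K$ formed so far is therefore independent of $x_i$. As the projections $\Pi(y)$ are
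mutually orthogonal,
\[
\Ex_{x_i}\|\Pi(x_i)K\|_2^2=\frac1N\sum_{y\in\Omega_i}\|\Pi(y)K\|_2^2\le\frac1N\|K\|_2^2 ,
\]
and the same holds for $K\Pi(x_i)$. This happens at $g$ different slots. Hence
$\nu([1,3h])\le 2^{M+E}4^bN^{-g}$.

If $t=0$, the exploration runs from slot $1$ to slot $3h$. Start it with
$K_\emptyset=\rho^{1/2}$ instead of $I$. The initial value of $\nu$ is then $1$, the final value
is $\mu(\mathcal A)^2$, and all channels are crossed forward, at no cost.
\end{proof}

It remains to write the constant function $1$ as a combination of few boxes to which this
estimate applies. We use M\"obius inversion. If $H$ is a function with values in $[-1,1]$ on a
family of finite sets that is closed under taking subsets, then
\begin{equation}\label{eq.mobius}
H(C)=\sum_{B\subseteq C}\widehat H(B),\qquad\mbox{where}\quad
\widehat H(B)=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}H(B'),
\end{equation}
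and $|\widehat H(B)|\le2^{|B|}$. From now on we abbreviate
\[
S_Q=S-20\log Q .
\]

\begin{lemma}\label{lem.core}
In the setting of Section~\ref{sec.traces}, let $k\ge1$ be an integer, and suppose that
$\ell\ge2^{k-1}$, $Q\ge2\max\{q,\ell\}+4$, $N\ge2^S/Q$ and $M+E\le kS_Q$. Then the simulator
outputs $x_\ell$ with probability at most $Q^{-8}$.
\end{lemma}

\begin{proof}
We have $Q\ge6$, and both $h+1$ and $\ell+1$ are at most $Q/2$. Since $M>2S$, the hypotheses force
$k\ge3$ and $S_Q>0$, so that $N>Q^{19}$. Take $\varphi$ from Corollary~\ref{cor.invariant} and put
\begin{align*}
f_0(w)&=1-\varphi(0,C_0(w)),\\
f_t(w)&=\varphi(t-1,C_{t-1}(w))-\varphi(t,C_t(w))\qquad(1\le t\le h).
\end{align*}
As $\varphi$ vanishes at cut $h$, these functions add up to $1$. Hence
$\mu(1)\le\sum_{t=0}^h\mu(f_t)$.

\medskip\noindent{\em The term $f_0$.}
Apply (\ref{eq.mobius}) to $H(B)=1-\varphi(0,B)$. This expresses $f_0$ as a combination of the
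indicators of the sets $\{w:B\subseteq C_0(w)\}$, and $\widehat H(\emptyset)=0$. A record spanning cut
$0$ has a fictitious left end, so it is determined by its node and by $s'$, and it is caught by the
exploration from cut $0$. There are at most $\ell h\le(Q/2)^2$ such records. If $|B|=d$, the
corresponding set of traces is empty or is a box with $b\le d$. By the last part of
Lemma~\ref{lem.box},
\begin{equation}\label{eq.first}
\mu(f_0)\le\sum_{d\ge1}(Q/2)^{2d}\,2^d\,2^d\,N^{-d/2}\le2Q^2N^{-1/2}.
\end{equation}

\medskip\noindent{\em The terms $f_t$ with $t\ge1$.}
Divide the traces into classes according to the following data: the letter $a=w_t$ and, for each of
the at most two nodes involved by $a$, the position and value of the nearest letter on either side of
$t$ that involves this node, or the fact that there is none. For one node there are at most
$(2t-1)(2(h-t)+1)\le h^2$ possibilities. So there are at most $(\ell+1)h^4\le(Q/2)^5$ classes. Each
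class is a box with $b\le5$.

Fix a class $\mathcal C$. It determines the records of the nodes involved by $a$, both at cut $t-1$
and at cut $t$. Call these two sets of records $\Lambda^-$ and $\Lambda^+$. Call a set $B$ of records
{\em admissible} if its members belong to distinct nodes not involved by $a$, and span both cuts. For
$w\in\mathcal C$ there is an admissible set $B(w)$ with
\[
C_{t-1}(w)=\Lambda^-\cup B(w),\qquad C_t(w)=\Lambda^+\cup B(w).
\]
For every admissible $B$, the configurations $(t-1,\Lambda^-\cup B)$ and $(t,\Lambda^+\cup B)$ satisfy
(R1)--(R3) with label $a$, so they are joined by an edge. Put
\[
H(B)=\varphi(t-1,\Lambda^-\cup B)-\varphi(t,\Lambda^+\cup B),\qquad
\mathcal A_B=\{w\in\mathcal C:B\subseteq B(w)\}.
\]
By (\ref{eq.mobius}),
\[
f_t\,\mathbf 1_{\mathcal C}=\sum_{B\ {\rm admissible}}\widehat H(B)\,\mathbf 1_{\mathcal A_B}.
\]

Consider a nonzero term, and let $d=|B|$. Then $\mathcal A_B$ is a box with $b\le2d+5$, and all its
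traces have all records of $\Lambda^-\cup\Lambda^+\cup B$. Since $\widehat H(B)\ne0$, there is a
$B'\subseteq B$ with $H(B')\ne0$. By Corollary~\ref{cor.invariant}, one of $(t-1,\Lambda^-\cup B')$ and
$(t,\Lambda^+\cup B')$ is heavy. By (H1) this stays true with $B$ in place of $B'$. So
Lemma~\ref{lem.box} applies with $g\ge k$. By (H2) it also applies with $g\ge d/2$. Taking the better
of the two bounds,
\[
\mu(\mathcal A_B)\le2^{2d+5}\,2^{(M+E)/2}\,N^{-\max\{2k,d\}/4}.
\]

At most $\ell(2t+1)(2(h-t)+1)\le\ell(h+1)^2\le(Q/2)^3$ records span cut $t$. So there are at most
$(Q/2)^{3d}$ admissible sets of size $d$, each with a coefficient of absolute value at most $2^d$.
Summing over these sets and over the classes gives
\[
\mu(f_t)\le Q^5\,2^{(M+E)/2}\sum_{d\ge0}Q^{3d}N^{-\max\{2k,d\}/4}.
\]
The terms of the series grow by a factor $Q^3\ge2$ up to $d=2k$. From there on they shrink by a factor
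$Q^3N^{-1/4}\le1/2$. So the series is at most three times its term at $d=2k$, and
\begin{equation}\label{eq.step}
\mu(f_t)\le3Q^5\Big(2^{M+E}\,(Q^{12}/N)^k\Big)^{1/2}.
\end{equation}

\medskip\noindent{\em The total.}
By hypothesis,
\[
2^{M+E}(Q^{12}/N)^k\le\big(2^SQ^{-20}\cdot Q^{13}2^{-S}\big)^k=Q^{-7k}\le Q^{-21}.
\]
Adding (\ref{eq.first}) and the $h\le Q/2$ bounds (\ref{eq.step}), we get
$\mu(1)\le2Q^{-15/2}+\frac32Q^{-9/2}\le Q^{-4}$.
\end{proof}

\begin{theorem}[Space Lower Bound]\label{thm.space}
Let $T\ge1$ and $Q\ge2\max\{q,T\}+4$. A simulator with $q$ queries and
\[
M+E\le\lceil\log(T+1)\rceil\,(S-20\log Q)
\]
has success probability at most $Q^{-5}$.
\end{theorem}

\begin{proof}
Let $k=\lceil\log(T+1)\rceil$, so that $T\ge2^{k-1}$. The hypothesis implies $2^S>Q^{20}$. Hence
$N=\lfloor(2^S-1)/T\rfloor$ satisfies $N\ge2^S/(2T)\ge2^S/Q$.

Choose $G$ uniformly at random. Independently, choose uniformly at random disjoint sets
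$\Omega_1,\ldots,\Omega_T$ of size $N$ that avoid $x_0=0^S$, and then choose the $x_i\in\Omega_i$. By
symmetry, $x_1,\ldots,x_T$ is a uniformly random sequence of distinct nonzero strings. So $F_x$ is
distributed as a uniformly random $F$, conditioned on $x_0,F(x_0),\ldots,F^T(x_0)$ being distinct. This
condition fails with probability at most $\sum_{i=1}^Ti/2^S\le Q^{-18}$.

Lemma~\ref{lem.core}, with $\ell=T$, applies to every choice of $G$ and of the sets. So the success
probability is at most $Q^{-8}+Q^{-18}\le Q^{-5}$.
\end{proof}

The theorem is precise enough to recover the limit of the pebble game to the last node.

\begin{corollary}\label{cor.exact}
Let $n\ge2$. For $T\le2^n-1$, a classical simulator with $nS+1$ bits, fewer than $3^n$ queries and no
erasure is always correct. For $T\ge2^n$, every classical or quantum simulator with at most
$(n+\frac12)S$ qubits and no erasure has success probability at most $Q^{-5}$, provided that
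$Q\ge2\max\{q,T\}+4$ and $40(n+1)\log Q\le S$.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{lem.upper}(i). For the second, $\lceil\log(T+1)\rceil\ge n+1$ and
$(n+1)S_Q\ge(n+\frac12)S$.
\end{proof}

If $T$ is polynomial in $S$, the proviso holds for every polynomial number of queries once $S$ is large,
and indeed for $q=2^{o(S/\log S)}$. In a wider range, Theorem~\ref{thm.space} and
Lemma~\ref{lem.upper}(i) still give the leading constant.

\begin{corollary}
Let $T\ge2$, and allow $q$ queries, where $3^{\lceil\log(T+1)\rceil}\le q\le2^{o(S)}$. The least memory of
a simulator with no erasure and success probability at least $1/2$ is
$(1+o(1))\,S\lceil\log(T+1)\rceil$, for classical and quantum simulators alike.
\end{corollary}

Some bound on $q$ is necessary, since exponential time permits linear space \cite{LMT00}.

\section{Limited Irreversible Actions}\label{sec.erasure}

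Theorem~\ref{thm.space} values an erased bit as highly as a bit of memory. In the strategies of
\cite{LTV97} it is worth far less, since giving up one register doubles the number of erasures. We now
show that this exponential rate of exchange is forced. The idea is to cut the run into stages with little
erasure, and to apply Lemma~\ref{lem.core} to each stage.

\begin{theorem}[Space-Irreversibility Lower Bound]\label{thm.tradeoff}
Let $Q\ge2\max\{q,T\}+4$, and let $k$ be a positive integer with $\Delta=kS_Q-M>0$. A simulator with $M$
qubits and $q$ queries has success probability at most $Q^{-5}$ in each of the following cases.
\begin{enumerate}
\item[(i)] One can mark fewer than $\lfloor T/2^{k-1}\rfloor$ of its channels in such a way that every
sequence of consecutive unmarked channels has total cost at most $\Delta$.
\item[(ii)] $E<\Delta\lfloor T/2^{k-1}\rfloor$.
\end{enumerate}
\end{theorem}

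\begin{proof}
(i) Since $\Delta>0$, we have $2^S>Q^{20}$. Take $N$, $G$, the sets $\Omega_1,\ldots,\Omega_T$ and $F_x$ as
in the proof of Theorem~\ref{thm.space}, and fix $G$ and the sets. The marked channels divide the queries
and the final measurement into $m\le\lfloor T/2^{k-1}\rfloor$ stages. Put $T_j=j2^{k-1}$ for $0\le j<m$, and
$T_m=T$. Let $F_j$ agree with $F_x$ at the points $x_i$ with $i<T_j$, and with $G$ elsewhere.

Consider the {\em truncated run}, in which the queries of stage $j$ go to $F_j$. Its state at the beginning
of stage $j$ depends only on the $x_i$ with $i\le T_{j-1}$. Fix these. Any initial part of stage $j$ is then
a simulator in the setting of Section~\ref{sec.traces}. The known function is $F_{j-1}$, the starting point
is $x_{T_{j-1}}$, the chain has length $T_j-T_{j-1}\ge2^{k-1}$, and at most $\Delta$ bits are erased. By
Lemma~\ref{lem.core}, a measurement of the address just before any given query of stage $j$ would yield
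$x_{T_j}$ with probability at most $Q^{-8}$. For the same reason, the truncated run outputs $x_T$ with
probability at most $Q^{-8}$.

The points $x_i$ with $i>T_j$ are independent of the state during stage $j$, and they lie in disjoint sets.
So such a measurement would yield one of them with probability at most $1/N\le Q^{-19}$.

To compare the two runs, purify $\rho$ and replace each channel by an isometry into the memory and a fresh
environment. Let $\psi$ and $\psi'$ be the final vectors of the true and the truncated run. Let $\psi'_t$ be
the vector of the truncated run just before query $t$, and let $j(t)$ be the stage of this query. The
functions $F_x$ and $F_j$ can differ only at points $x_i$ with $i\ge T_j$. Exchanging the queries one at a
time therefore gives
\[
\|\psi-\psi'\|\le\sum_{t=1}^q\big\|(O_{F_x}-O_{F_{j(t)}})\psi'_t\big\|
\le2\sum_{t=1}^q\Big\|\sum_{i\ge T_{j(t)}}\Pi(x_i)\psi'_t\Big\| .
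\]
By the triangle inequality for the root mean square over $x$,
\[
\big(\Ex_x\|\Pi(x_T)\psi\|^2\big)^{1/2}\le Q^{-4}+2q\,(Q^{-8}+Q^{-19})^{1/2}
\le(3q+1)Q^{-4}\le2Q^{-3}.
\]
Passing to a uniformly random $F$ as before, the success probability is at most
$4Q^{-6}+Q^{-18}\le Q^{-5}$.

(ii) Go through the channels in order. Mark a channel whenever its cost, together with that of the unmarked
channels since the last mark, exceeds $\Delta$. This makes at most $E/\Delta<\lfloor T/2^{k-1}\rfloor$ marks,
so (i) applies.
\end{proof}

\begin{corollary}[Space-Irreversibility Trade-off]\label{cor.tradeoff}
Let $n\ge2$, $T\ge2^n$ and $q\ge3^{n-2}\lceil T/2^{n-2}\rceil$. Put $Q=2\max\{q,T\}+4$, and suppose that
$40(n+1)\log Q\le S-2$. Let $E_{\min}$ be the infimum of $E$ over all classical or quantum simulators with
$nS+1$ qubits, at most $q$ queries and success probability at least $1/2$. Then
\[
\frac S2\Big\lfloor\frac T{2^n}\Big\rfloor\ \le\ E_{\min}\ \le\ 4S\,\frac T{2^n}.
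\]
Moreover, in every such simulator at least $\lfloor T/2^n\rfloor$ different channels have positive cost.
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{lem.upper}(ii). In Theorem~\ref{thm.tradeoff} take $k=n+1$, so that
$\Delta=S-1-20(n+1)\log Q\ge S/2$. Part (ii) gives the lower bound. Part (i), with all channels of positive
cost marked, gives the last claim.
\end{proof}

Thus $E_{\min}=\Theta(ST/2^n)$, and the erasing strategy of \cite{LTV97} is optimal up to a constant factor
among all efficient black-box simulations. When $n\log Q=o(S)$ we have $\Delta=(1-o(1))S$, and the ratio of
the two bounds tends to $4$ as $T/2^n$ grows. The last claim of the corollary extends to all these
simulations the observation in \cite{LTV97} that erasures cannot be saved up until the end.

We have not determined the exact constant in Corollary~\ref{cor.tradeoff}, nor the least number of queries
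that a quantum simulator needs with a given memory. The conjecture of \cite{LTV97} also remains open for
simulators that may inspect the program for $F$. Corollary~\ref{cor.exact} shows that, in its range of
parameters, a simulator can save even one register only by doing so.

\end{document}
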